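\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\bf \Large Collapse of the Extra Dimensions in Quantum\\[2mm] Perfect-Fluid Kaluza-Klein Cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

The Bohmian trajectories of the $1+d+D$ dimensional Kaluza-Klein cosmology with a perfect fluid $p=(\gamma-1)\rho$ are studied, without approximation, over the whole range $1\le\gamma\le2$. Huang and Wang argued from late-time expansions at $\gamma=2$ and $\gamma\approx2$ that quantum effects keep the compact $D$ space from collapsing. We show that this conclusion must be reversed, apart from exceptional states. For $\gamma=2$ and a spherical $D$ space, almost every trajectory of every regular positive-energy wave packet begins and ends in a curvature singularity within finite proper time. For the packet of Huang and Wang the sphere collapses with probability $\frac12\big(1+\sqrt{(d+D-1)/dD}\,\big)$, which is $5/6$ for $d=3$, $D=6$. For $1\le\gamma<2$ and any curvatures, we prove a result valid for every self-adjoint extension of the Hamiltonian. In any dense linear space of smooth states, the states of locally finite current whose trajectories avoid the crack-of-doom singularity lie in the zero set of a nonzero polynomial. Exceptional states do exist. For flat factor spaces and every $1\le\gamma<2$, we construct exact normalizable packets whose trajectories are almost surely regular for all proper time.

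\newpage
\section{Introduction}

Theories with extra dimensions have to explain why these dimensions are small. One proposal is that they contract while ordinary space expands [1]. Classically, the contraction typically goes too far. In Sahdev's perfect-fluid solutions [2] the internal radius reaches zero at a finite time, in what is called the crack-of-doom singularity. It is natural to ask whether quantization stops this collapse.

Huang and Wang [3] addressed the question for a flat $d$ space and a spherical $D$ space, using Schutz's fluid variable as a clock [4,5]. They expanded one wave packet at late times and computed Bohmian trajectories from the leading term. For $\gamma=2$ they concluded that both scale functions tend to finite nonzero values. For $\gamma\approx2$ they concluded that the collapse is postponed to infinite time.

Much has been learned since. Anisotropic fluid models appeared at first to be non-unitary [6], but Pal and Banerjee showed that their Hamiltonians have self-adjoint extensions [7]. Non-singular expectation values were found in models with two flat factors [8], and bouncing or stabilized trajectories were found for particular packets [9,10]. Unitarity with respect to a clock that reaches the singularity in finite time has been put forward as a general mechanism of singularity resolution [11,12], the criterion there being the behaviour of expectation values.

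Singular trajectories are also known. They appear alongside bouncing ones for particular Bianchi I packets [13]. Closest to our work, Falciano, Pinto-Neto and Struyve [14] treated the flat isotropic model with a massless scalar clock. They found that the probability of a singularity is at least $1/2$, and that generic states bounce with positive probability. We know of no earlier determination of the collapse probability for a curved internal space. Nor do we know of a result on the trajectories of these models that holds for all self-adjoint extensions. This paper supplies both.

The plan is the following. Section 2 describes the fluid clock and the ensemble of trajectories. Section 3 gives the Wheeler-DeWitt equation and shows that for $\gamma<2$ the crack of doom is a null boundary of minisuperspace. In section 4 we treat the stiff fluid, prove that the proper lifetime is finite with probability one, and find the distribution of the final states (Theorem 1). In section 5 we treat $1\le\gamma<2$. We prove that no unitary evolution keeps the trajectories of generic states away from the null boundary (Theorem 2), and we construct exceptional non-singular packets (Theorem 3). Section 6 states what remains open.

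\section{Fluid Clock and Bohmian Trajectories}

\subsection{The fluid clock}

Consider a homogeneous space with volume factor $V$ and lapse $N$. Schutz's variables can be transformed to a canonical pair $(T,P_T)$ such that [4,5]
$$H_{PF}=NV^{1-\gamma}P_T,\qquad \rho=P_TV^{-\gamma}.\eqno(2.1)$$
Thus $P_T$ is conserved, and it is positive for ordinary matter. Since $\dot T=NV^{1-\gamma}$, the proper time $\tau$ of the fluid obeys
$$d\tau=V^{\gamma-1}\,dT.\eqno(2.2)$$
The clock $T$ measures proper time only for dust. This distinction is not made in [3], and it matters whenever $V\to0$.

\subsection{The ensemble of trajectories}

Let $\Omega\subset\mathbb R^2$ be open. Let $\psi(T,x)$ be smooth on $\mathbb R\times\Omega$, with $\int|\psi|^2d^2x=1$ at all times and with a smooth current $j$ satisfying
$$\partial_T|\psi|^2+\nabla\cdot j=0,\qquad |j|\le|\psi||\nabla\psi|.\eqno(2.3)$$
A trajectory is a maximal solution of $dx/dT=j/|\psi|^2$ in the set where $\psi\ne0$. Trajectories may begin or end at finite $T$, so we need a measure on all of them. The following lemma uses the ideas of the global existence proofs in [15,16].

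\medskip\noindent{\bf Lemma 1.} {\it There is a $\sigma$-finite measure $\mu$ on the trajectories with these properties.
\begin{enumerate}
\item[(i)] The positions of the trajectories alive at time $T$ have density $|\psi_T|^2$. We call them the Born ensemble at $T$.
\item[(ii)] The mean length of the part of a trajectory inside $B\subset\mathbb R\times\Omega$ is $\int_B|j|$.
\item[(iii)] For almost every trajectory, a limit point attained at a finite end of its time interval lies on $\partial\Omega$.
\end{enumerate}}

\noindent{\it Proof.} By (2.3) the flow transports $|\psi|^2d^2x$. The measures defined at two times therefore agree on the trajectories alive at both. Every trajectory is alive at some rational time, so these measures patch together. This gives (i), and (ii) follows from Fubini's theorem.

A maximal solution cannot converge at a finite end to a point of $\Omega$ where $\psi\neq0$. If it converges to a zero of $\psi$, then $\ln|\psi|^2$ has infinite variation along it. But the mean variation of $\ln|\psi|^2$ inside a compact subset of $\mathbb R\times\Omega$ is at most $\int\big(|\partial_T|\psi|^2|+2|\nabla\psi|^2\big)$ over that subset, which is finite. This proves (iii). $\Box$

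\section{Wheeler-DeWitt Equation of the Kaluza-Klein Model}

We take
$$ds^2=-N^2dt^2+e^{2\alpha}g_d+e^{2\beta}g_D,\qquad d\ge1,\quad D\ge2,\eqno(3.1)$$
where $g_d$ and $g_D$ have constant curvatures $k_d,k_D\in\{0,\pm1\}$. The volume factor and the spatial curvature are
$$V=e^{d\alpha+D\beta},\qquad \cR=d(d-1)k_de^{-2\alpha}+D(D-1)k_De^{-2\beta}.$$
Define
$$s=\sqrt{\frac{dD}{d+D-1}},\qquad b=\sqrt{\frac D{D-1}},\qquad a=\frac{sb}{D},\eqno(3.2)$$
so that $1\le s<\sqrt D$ and $a<b$. In the variables $X,Y$ given by
$$\alpha=\frac{(D-1)a}{d}X,\qquad \beta=-aX+\frac bDY,\qquad \ln V=-aX+bY,\eqno(3.3)$$
the gravitational Lagrangian is $V(\dot X^2-\dot Y^2)/2N+NV\cR/2$. With the factor ordering of [3], and up to inessential normalizations, the constraint becomes
$$i\partial_T\psi=H\psi,\qquad H=\tfrac12V^{\gamma-2}(\partial_X^2-\partial_Y^2)+\cV,\qquad \cV=\tfrac12V^\gamma\cR.\eqno(3.4)$$
The operator $H$ represents $P_T$. It is symmetric on smooth compactly supported functions for the measure $V^{2-\gamma}dX\,dY$. For $\psi=|\psi|e^{iS}$ the guidance equations are
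$$\frac{dX}{dT}=-V^{\gamma-2}\partial_XS,\qquad \frac{dY}{dT}=V^{\gamma-2}\partial_YS.\eqno(3.5)$$
They are the classical relations between velocities and momenta in the gauge $t=T$, and they transport the conserved density.

In an orthonormal frame the Riemann tensor of (3.1) is diagonal. The Kretschmann scalar is therefore a sum of squares, including those of
$$(e^\alpha)''/e^\alpha,\qquad (e^\beta)''/e^\beta,\qquad \beta'^2+k_De^{-2\beta},\eqno(3.6)$$
where a prime denotes $d/d\tau$. A function $y$ with $y''/y$ bounded stays bounded on a finite interval. Hence the Kretschmann scalar is unbounded if either scale function diverges at finite $\tau$. It is also unbounded if $k_D=1$ and $e^\beta\to0$.

For $1\le\gamma<2$ we put $\epsilon=2-\gamma$ and introduce the null coordinates
$$U=c\,e^{\epsilon(b-a)(Y+X)/2},\qquad W=c\,e^{\epsilon(b+a)(Y-X)/2},\qquad c^{-2}=\tfrac12\epsilon^2(b^2-a^2).\eqno(3.7)$$
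Then $UW=c^2V^\epsilon$. Minisuperspace is the quadrant $Q=\{U>0,\ W>0\}$ with measure $dU\,dW$, and
$$H=-\partial_U\partial_W+\cV,\qquad (j^U,j^W)=\big(\Im\bar\psi\psi_W,\ \Im\bar\psi\psi_U\big).\eqno(3.8)$$
The potential is $\cV=C_1U^\lambda W^\sigma+\cV_2$, where $C_1$ is a constant proportional to $k_D$ and
$$\lambda+1=\frac{2(D-1)}{\epsilon(D-s)}\ge2,\qquad \sigma+1=\frac{2(D-1)}{\epsilon(D+s)}>2-\sqrt2>\frac12.\eqno(3.9)$$
The term $\cV_2\propto k_dV^\gamma e^{-2\alpha}$ is a monomial containing a positive power of $W$. Thus $\cV$ and its $U$-derivatives are square integrable in $W$ near $W=0$.

As a point approaches the null half-line
$$\Sigma=\{W=0,\ U>0\},$$
we have $X\to+\infty$ and $Y\to-\infty$. Therefore $e^\alpha\to\infty$, $e^\beta\to0$ and $V\to0$. This is the crack of doom. By (2.2) and (3.6), a trajectory that reaches $\Sigma$ at finite $T$ meets unbounded curvature at finite proper time.

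\section{Quantum Kaluza-Klein Cosmology with $p=\rho$}

In this section $\gamma=2$, $k_d=0$ and $k_D=1$, as in [3]. Then
$$H=h-\tfrac12P_X^2,\qquad h=\tfrac12P_Y^2+\cV,\qquad \cV=\tfrac12D(D-1)e^{2Y/b}.$$
This operator is essentially self-adjoint, so the evolution is unique. By the Fourier and Kontorovich-Lebedev transforms, every state has the form
$$\psi_T={\rm const}\int_{-\infty}^\infty\! dk\int_0^\infty\! d\nu\,A(k,\nu)\,e^{-i(\nu^2-k^2)T/2+ikX}\sqrt{\nu\sinh\pi b\nu}\;K_{ib\nu}(z),\eqno(4.1)$$
where $z=De^{Y/b}$ and $\int|A|^2=\|\psi\|^2=1$. Positive energy means that $A$ is supported in $|k|<\nu$. We call the packet {\it regular} if $(k^2+\nu^2)^mA\in L^2$ for all $m$, and $(1+|X|+|Y|)^\theta\psi_0\in L^2$ for some $\theta>0$.

\medskip\noindent{\bf Theorem 1.} {\it For a regular packet, almost every trajectory exists for all $T$, and
$$\lim_{T\to+\infty}(X,Y)/T=(-k,-\nu),\eqno(4.2)$$
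where the random pair $(k,\nu)$ has density $|A|^2$. If the energy is positive, then almost surely the total proper time is finite, and at both ends $V\to0$ and the curvature is unbounded. At the future end the sphere collapses with probability ${\rm Prob}(k<\nu/s)$. It collapses while the flat space expands without bound with probability ${\rm Prob}(k<0)$.}

\medskip
Asymptotic Bohmian velocities for ordinary potential scattering were obtained in [17]. Our proof uses the pseudo-conformal identity [18] and needs no pointwise estimates.

\medskip\noindent{\it Proof.} The packet lies in the domain of every power of the elliptic operator $h+P_X^2$, which commutes with $H$. So $\psi$ is smooth and $\|\nabla\psi_T\|$ is bounded. By Lemma 1(ii), almost every trajectory has finite length on bounded time intervals. Since $\Omega=\mathbb R^2$ has no boundary, Lemma 1(iii) gives existence for all $T$. Write $x=(X,Y)$, and let $\Pi=(-P_X,P_Y)$ be the velocity operator.

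{\it Step 1: a propagation estimate.} Let $\varphi\in C_c^\infty(\mathbb R^2)$, $\varphi_T=e^{-iHT}\varphi$ and $M=\|\varphi\|+\|h\varphi\|+\|x\varphi\|$. Brackets $\langle\cdot\rangle$ denote expectations in $\varphi_T$. Integration by parts gives $\frac12\Re\langle\cV P_Y^2\rangle=\frac12\langle P_Y\cV P_Y\rangle-b^{-2}\langle\cV\rangle$. Hence, on the domain of $h$,
$$\|\cV\varphi_T\|^2\le\Re\langle\cV\varphi_T,h\varphi_T\rangle+b^{-2}\langle\cV\rangle.\eqno(4.3)$$
In particular $\|\cV\varphi_T\|\le CM$. Also $d\langle P_Y\rangle/dT=-2\langle\cV\rangle/b$ and $|\langle P_Y\rangle|\le CM^2$, so
$$\int_0^\infty\langle\cV\rangle\,dT\le CM^2.\eqno(4.4)$$

Next we use the virial identities
$$\frac d{dT}\langle Y^2\rangle=\langle YP_Y+P_YY\rangle,\qquad \frac d{dT}\langle YP_Y+P_YY\rangle=2\langle P_Y^2\rangle-\frac4b\langle Y\cV\rangle.$$
They are justified by truncating $Y$ and using the bounds just obtained. For
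$$\Lambda(T)=\|(Y-TP_Y)\varphi_T\|^2+2T^2\langle\cV\rangle$$
they give
$$\frac{d\Lambda}{dT}=4T\langle(1+Y/b)\cV\rangle\le CT\langle\cV+\cV^{3/2}\rangle\le CMT\langle\cV\rangle^{1/2}.$$
By (4.4) and the Cauchy-Schwarz inequality, $\Lambda\le CM^2T^{3/2}$ for $T\ge1$. Since $\|(X+TP_X)\varphi_T\|=\|X\varphi\|$, we obtain
$$\|(x/T-\Pi)\varphi_T\|\le CMT^{-1/4},\qquad \langle\cV\rangle\le CM^2T^{-1/2}.\eqno(4.5)$$

{\it Step 2: the limiting distribution.} For $\xi\in\mathbb R^2$, the Weyl relations give
$$e^{i\xi\cdot x/T}=e^{iO(1/T)}\,e^{i\xi\cdot\Pi}\,e^{i\xi\cdot(x/T-\Pi)}.$$
By (4.5), $x/T$ and $\Pi$ therefore have the same limiting distributions in $\varphi_T$.

The norm $\|\cV^{1/2}h\varphi_T\|$ is bounded, so (4.3) and (4.5) imply $\|\cV\varphi_T\|\to0$. Duhamel's formula then gives $\|(e^{ith}-e^{itP_Y^2/2})\varphi_T\|\to0$ for each fixed $t$. Thus the joint distribution of $(P_X,P_Y^2)$ tends to the conserved distribution of $(P_X,2h)=(k,\nu^2)$. Because $\langle\cV\rangle$ is bounded, the probability that $Y>\delta T$ tends to zero for every $\delta>0$. It follows that $x/T\to(-k,-\nu)$ in distribution. By unitarity and density this holds for every state in $L^2$.

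{\it Step 3: convergence along trajectories.} Take $\zeta\in C_c^\infty(\mathbb R^2)$ equal to 1 near the origin. For $\ell\ge1$, split $\psi_0=\varphi+\chi$ with $\varphi=\zeta(x/\ell)\psi_0$. Then
$$M\le C\ell,\qquad \|\chi\|\le C\ell^{-\theta},\qquad \|(h+P_X^2)\chi\|\le C.$$
Consequently $\|\Pi\chi_T\|^2\le2\langle\chi,(h+P_X^2)\chi\rangle\le C\ell^{-\theta}$. For $g\in C_c^\infty(\mathbb R^2)$, the ensemble mean satisfies
$$\mathbb E\Big|\frac d{dT}g\Big(\frac{x(T)}T\Big)\Big|\le\frac1T\big\|(\nabla g)(x/T)\cdot(\Pi-x/T)\psi_T\big\|\le\frac CT\big(\ell T^{-1/4}+\ell^{-\theta/2}\big).$$
With $\ell=T^{1/8}$ the right side is integrable over $T\ge1$. So $g(x(T)/T)$ converges almost surely. Using a countable family of such $g$, we see that $x(T)/T$ converges in $\mathbb R^2\cup\{\infty\}$. By Step 2 the limit is finite and has the stated distribution.

{\it Step 4: the geometry.} From (3.3) and (4.2),
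$$\frac{\ln V}T\to-\frac bD(D\nu-sk),\qquad \frac\beta T\to-\frac bD(\nu-sk),\qquad \frac\alpha T\to-\frac{(D-1)a}dk.\eqno(4.6)$$
For $|k|<\nu$ the first limit is negative, so $\int^\infty V\,dT<\infty$. Outside the null set $\nu=sk$, the radius $e^\beta$ tends to $0$ or to $\infty$. In either case (3.6) shows that the curvature is unbounded. The two probabilities are read off from (4.6). The past end is treated by applying the same argument to $\bar\psi_{-T}$. $\Box$

\medskip
Let $\tau_*$ be the final proper time. Equation (4.6) also gives the random Kasner exponents:
$$\frac{\alpha}{\ln(\tau_*-\tau)}\to\frac{(D-1)sk}{d(D\nu-sk)},\qquad \frac{\beta}{\ln(\tau_*-\tau)}\to\frac{\nu-sk}{D\nu-sk}.\eqno(4.7)$$

We now apply the theorem to the packet (4.6) of [3]. In our normalization it is
$$\psi_T\propto\int_0^\infty dk\int_0^\infty dE\;e^{-iET}\sin(kX)\,K_{ib\nu}(z),\qquad \nu^2=k^2+2E.$$
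Its amplitude is
$$A\propto{\rm sgn}(k)\,{\bf 1}_{|k|<\nu}\,(\nu/\sinh\pi b\nu)^{1/2}.\eqno(4.8)$$
This packet is regular with any $\theta<1/2$, as we now check. The amplitude decays exponentially. The moment in $X$ is finite because a step function of compact support lies in the Sobolev space $H^\theta$. For $Y\le0$, the series for $K_{ib\nu}$ gives
$$\nu K_{ib\nu}(z)=b^{-1}\Im\big[\Gamma(1+ib\nu)(z/2)^{-ib\nu}\big]+O\big(z^2|\Gamma(1+ib\nu)|\big).$$
The Fourier transform of $\psi_0$ in $X$ is proportional to ${\rm sgn}(k)\int_{|k|}^\infty\nu K_{ib\nu}(z)\,d\nu$. One integration by parts bounds it by $Ce^{-|k|}/(1+|Y|)$. For $Y>0$ the moment is finite because $\langle\cV\rangle$ is finite.

By (4.8), $k/\nu$ is uniformly distributed on $(-1,1)$. Hence
$${\rm Prob}(\hbox{the sphere collapses at finite proper time})=\frac12\Big(1+\sqrt{\frac{d+D-1}{dD}}\,\Big).\eqno(4.9)$$
This equals 1 for $d=1$, and $5/6$ for $d=3$, $D=6$. On the remaining trajectories the flat space collapses instead. Finite nonzero limits of the scale functions, as reported in [3], have probability zero. The expansion used there is taken at fixed $(X,Y)$, and by (4.2) the trajectories leave every bounded region.

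\section{Quantum Kaluza-Klein Cosmology with $0\le p<\rho$}

For $1\le\gamma<2$ the boundary $\Sigma$ can be reached at finite $T$, and a unitary evolution requires a self-adjoint extension $\hat H$ of (3.8). Extensions exist by von Neumann's theorem: a symmetric operator commuting with a conjugation has a self-adjoint extension [19, Theorem X.3]. In the isotropic model the analogous choice is a reflecting boundary condition. We shall see that on the null boundary $\Sigma$ no choice is reflecting.

\subsection{Generic states reach the crack of doom}

We call a state {\it smooth} if it lies in the domain of every power of $\hat H$ and $\psi(T,U,W)$ is smooth on $\mathbb R\times Q$. Fix any bounded open intervals $J\subset\mathbb R$ and $I$, with $\bar I\subset(0,\infty)$. Put
$$B=\{T\in J,\ U\in I,\ 0<W<1\}.$$
We say that the current is {\it finite} if $\int_B|j|<\infty$. By Lemma 1, this means that the mean path length in $B$ is finite.

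\medskip\noindent{\bf Theorem 2.} {\it Let $1\le\gamma<2$, let $k_d,k_D$ be arbitrary, and let $\hat H$ be any self-adjoint extension. Let $\cS$ be a linear space of smooth states whose closure contains the spectral subspace $\hat H>E_0$ for some $E_0$.
\begin{enumerate}
\item[(a)] There is a real homogeneous quartic polynomial $\cP\not\equiv0$ on $\cS$ with the following property. If $\cP(\psi)\ne0$ and the current is finite, then a set of trajectories of positive measure begins or ends on $\Sigma$ at a time in $J$. Moreover, the Born ensemble at any time before $J$ has positive probability of ending at a finite $T$.
\item[(b)] Suppose that the states in $\cS$ are continuous up to $\Sigma$. Then there is a Hermitian form of signature $(1,1)$ on $\cS$ such that every state of finite current on which it is negative has a set of trajectories of positive measure ending on $\Sigma$.
\end{enumerate}}

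The hypothesis on $\cS$ covers spaces dense in the whole Hilbert space, and also spaces dense only among positive-energy states. The zero set of $\cP$ has Lebesgue measure zero in every finite-dimensional subspace that contains one state with $\cP\ne0$. In particular, no extension has a dense linear space of smooth states of finite current whose trajectories almost surely exist for all $T$. For the usual Schr\"odinger operators such a space does exist [15,16].

We first show that every smooth state has boundary data on $\Sigma$.

\medskip\noindent{\bf Lemma 2.} {\it For a smooth state, $\psi_U$ is bounded on $B$ and converges uniformly, as $W\to0$, to a smooth function $f(T,U)$.}

\medskip\noindent{\it Proof.} The wave equation reads
$$\partial_W\psi_U=(\cV-i\partial_T)\psi.\eqno(5.1)$$
Each $\partial_T^l\psi=(-i\hat H)^l\psi$ is bounded in $L^2(Q)$, uniformly in $T$. Suppose that $\partial_T^l\partial_U^n\psi$ is bounded in $L^2(I\times(0,1))$, uniformly for $T\in J$, for all $l$ and all $n\le m$. Apply $\partial_T^l\partial_U^m$ to (5.1) and integrate downwards from $W=1$. By (3.9) and the Cauchy-Schwarz inequality, $\partial_T^l\partial_U^{m+1}\psi$ is bounded in $L^2(I)$ and converges in $L^2(I)$ as $W\to0$, uniformly in $T$. By induction this holds for all $l$ and $m$. Sobolev's inequality in $U$ makes the bounds and the convergence uniform. $\Box$

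\medskip
The central step is that these boundary data obey no local condition.

\medskip\noindent{\bf Lemma 3.} {\it For each $m\ge0$, the map $\psi\mapsto(f,\partial_Uf,\dots,\partial_U^mf)$ sends $\cS$ onto $\mathbb C^{m+1}$ at an open dense set of points of $J\times I$.}

\medskip\noindent{\it Proof.} The set in question is open. Let $m$ be the least order for which it is not dense. Then there is a rectangle $J'\times I'$ on which the functionals $f,\dots,\partial_U^{m-1}f$ on $\cS$ are independent, while $\partial_U^mf$ depends on them. After shrinking the rectangle, $m$ fixed states determine the coefficients of this dependence, which are therefore smooth. Thus
$$Lf:=\partial_U^mf+\sum_{n<m}c_n(T,U)\,\partial_U^nf=0\qquad\hbox{for all }\psi\in\cS.\eqno(5.2)$$
For $m=0$ this reads $f=0$.

Let $\eta$ be smooth up to $W=0$, with spatial support in a compact subset of $I'\times[0,1)$. Integrating by parts first in $W$ and then in $U$, we find
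$$\frac d{dT}\langle\eta,\psi\rangle=\langle(\partial_T+iH)\eta,\psi\rangle-i\int\bar\eta(T,U,0)\,f(T,U)\,dU.\eqno(5.3)$$

We choose for $\eta$ a fast packet that leaves $Q$ through $\Sigma$. Take $T_0\in J'$, $U_0\in I'$ and $0<\delta<1$ with $[U_0-\delta,U_0+\delta]\subset I'$. Take $w\in C_c^\infty\big((U_0,U_0+\delta)\times(0,\delta)\big)$ with $\|w\|=1$. For large $\kappa$ and $0\le t=T-T_0\le\delta/\kappa$, put
$$\xi=e^{-i\kappa(U+W)-i\kappa^2t}\,w(U+\kappa t,W+\kappa t),\qquad \eta=\kappa^{-m}L^\dagger\xi,\eqno(5.4)$$
where $L^\dagger$ is the formal adjoint in $U$. By (5.2), the boundary term in (5.3) vanishes.

In $(\partial_T-i\partial_U\partial_W)\xi$ the terms of order $\kappa^2$ and $\kappa$ cancel, leaving the phase times $-iw_{UW}$. The commutator of $\partial_T-i\partial_U\partial_W$ with $L^\dagger$ is a spatial operator of order at most $m$, because the leading coefficient of $L$ is constant. Also $\eta$ is uniformly bounded, and $\cV$ is square integrable on its support. Therefore $\|(\partial_T+iH)\eta\|\le C$, uniformly in $\kappa$.

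At $t=\delta/\kappa$ the function $\eta$ vanishes on $Q$. Writing $\eta_0$ for $\eta$ at $t=0$ and integrating (5.3), we get
$$|\langle\eta_0,\psi_{T_0}\rangle|\le C\|\psi\|/\kappa\qquad\hbox{for all }\psi\in\cS.$$
This inequality extends to the closure of $\cS$. Hence the component of $\eta_0$ in the invariant subspace $\hat H>E_0$ has norm $O(1/\kappa)$.

On the other hand, $\eta_0\in C_c^\infty(Q)$, so $\hat H\eta_0=H\eta_0$ for every extension. From (5.4), $\|(H-\kappa^2)\eta_0\|\le C\kappa$. So the component of $\eta_0$ in $\hat H\le E_0$ also has norm $O(1/\kappa)$. Since $\|\eta_0\|\to1$, this is a contradiction. $\Box$

\medskip\noindent{\it Proof of Theorem 2.} We relate the trajectories to the flux through $\Sigma$, and then show that the flux is generically nonzero.

{\it Step 1: the flux.} Suppose that the current is finite. Let $g\in C_c^\infty(J\times I)$ be real, and put $\phi=g(T,U)\zeta(W)$, where $\zeta$ is smooth, equals 1 near $W=0$ and vanishes near $W=1$. The continuity equation and Lemma 1 give
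$$\lim_{W\to0}\int g\,j^W\,dT\,dU=-\int_B\big(|\psi|^2\phi_T+j\cdot\nabla\phi\big)=\int\big[\phi({\rm start})-\phi({\rm end})\big]\,d\mu.\eqno(5.5)$$
If $\phi$ has a nonzero limit at one end of a trajectory, then that end stays in the support of $\phi$. For almost every such trajectory the end has finite length, so it converges. By Lemma 1(iii) its limit lies on $\Sigma$. Thus only trajectories that begin or end on $\Sigma$ contribute to (5.5).

{\it Step 2: the polynomial.} By Lemma 3, choose a point $(T_0,U_0)$ at which $(f,\dots,\partial_U^3f)$ maps $\cS$ onto $\mathbb C^4$. Put $F=\int_{U_0}^Uf\,dU$. Let $\cP(\psi)$ be the Wronskian in $U$, at $(T_0,U_0)$, of the four real functions
$$\Re f,\qquad \Im f,\qquad U^\lambda,\qquad \Im\bar Ff.\eqno(5.6)$$
It is a homogeneous quartic polynomial in the real and imaginary parts of $f,\dots,\partial_U^3f$.

To see that $\cP\not\equiv0$, give these derivatives the values they have for $f=e^{i\omega U}$. Then $\Im\bar Ff=[1-\cos\omega(U-U_0)]/\omega$, and the three functions other than $U^\lambda$ span the kernel of $\partial_U^3+\omega^2\partial_U$. Since $\lambda\neq0$, this operator applied to $U^\lambda$ is nonzero at $U_0$ for large $\omega$. So the Wronskian is nonzero.

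{\it Step 3: nonzero flux.} Let $\cP(\psi)\ne0$. Take a smooth weight, nonnegative, compactly supported in $I$ and positive at $U_0$. The Gram matrix of (5.6) with this weight is invertible for $T$ near $T_0$. Hence there is a real $g\in C_c^\infty(J\times I)$ which for each $T$ is orthogonal in $L^2(I)$ to $\Re f$, $\Im f$ and $U^\lambda$, and which satisfies
$$\int g\,\Im\bar Ff\;dT\,dU=1.$$

Write $\psi=G+R$, where $G=\psi(T,U_0,W)$ and $R=\int_{U_0}^U\psi_U\,dU$. By Lemma 2, $R$ is bounded and tends uniformly to $F$. Hence $G\in L^2(J\times(0,1))$. Integrating (5.1) from $W=0$ gives
$$\psi_U=f+U^\lambda Z(T,W)+e,\qquad Z=C_1\int_0^W W_1^\sigma\,G(T,W_1)\,dW_1.$$
Here $e$ is the integral from $0$ to $W$ of $C_1U^\lambda W^\sigma R+\cV_2\psi-i\psi_T$, which belongs to $L^2(B)$. Therefore $\|e\|_{L^2(J\times I)}\le CW^{1/2}$. We now have
$$j^W=\Im\bar Gf+U^\lambda\,\Im\bar GZ+\Im\bar Ge+\Im\bar R\psi_U.\eqno(5.7)$$
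Integrate this against $g$. The first two terms vanish by orthogonality. The third is at most $CW^{1/2}\|G(\cdot,W)\|_{L^2(J)}$, which tends to zero along some sequence $W\to0$ because $G$ is square integrable. The fourth tends to 1. So (5.5) equals 1, and a set of trajectories of positive measure begins or ends on $\Sigma$ during $J$.

For the last claim in (a), suppose that almost all trajectories of the Born ensemble at a time before $J$ survived beyond $J$. By unitarity they would carry the whole probability at every time in $J$. Then almost no trajectory could begin or end during $J$, contrary to what we have just shown.

{\it Step 4: part (b).} Let $\Phi$ be the boundary value of $\psi$. Then $\Phi_U=f$ and $j^W\to\Im\bar\Phi f$. By Lemma 3, take a rectangle on which $(f,f_U)$ maps $\cS$ onto $\mathbb C^2$ and some fixed state has $f\ne0$.

If $(\Phi,f)$ were nowhere onto $\mathbb C^2$, we would have $\Phi=c_0(T,U)f$ for all states, with $c_0$ differentiable in $U$. Differentiating gives $f=(\partial_Uc_0)f+c_0f_U$. This forces both $c_0\equiv0$ and $\partial_Uc_0\equiv1$, which is impossible. So $(\Phi,f)$ is onto at some point, and there $\Im\bar\Phi f$ is a Hermitian form of signature $(1,1)$. If the form is negative on $\psi$, choose $g\ge0$ supported near that point. Then (5.5) is negative, so a set of trajectories of positive measure ends on $\Sigma$. $\Box$

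\medskip
Smoothness is a hypothesis here, because $H$ is not elliptic. It holds on a dense space, for example, when $k_d=k_D=0$ and $\hat H$ commutes with the boost generator $-i(U\partial_U-W\partial_W)$. In that case the states with bounded spectra for both operators are smooth, since $H$ and the square of the boost combine into an elliptic operator. We do not claim that every extension has a dense space of smooth states. An extension without one fails to give a smooth guidance law on any dense linear space.

\subsection{Exact wave packets}

We now show that the exceptional set in Theorem 2 cannot be dropped. The following theorem gives an exact form of singularity avoidance for all $1\le\gamma<2$, with a torus as the internal space.

Let $k_d=k_D=0$. Fix a real, nonzero $r\in C_c^\infty(0,\infty)$ with $\int r\,dU=0$, and let $\hat r$ be its Fourier transform. For $u(T)=\int\hat u(E)e^{-iET}dE$ with $\hat u\in C_c^\infty(0,\infty)$, put
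$$\psi(T,U,W)=\frac1{2\pi}\int_{-\infty}^\infty\hat r(k)\,e^{ikU}\,u\Big(T-\frac Wk\Big)\,dk.\eqno(5.8)$$

\noindent{\bf Theorem 3.} {\it For $1\le\gamma<2$ there is a self-adjoint extension for which the functions (5.8) form an infinite-dimensional invariant space of smooth, normalizable, positive-energy states. For each nonzero such state, almost every trajectory exists for all proper times $-\infty<\tau<\infty$, with both scale functions positive and finite.}

\medskip\noindent{\it Proof.} Since $\hat r$ and $u$ are Schwartz functions, (5.8) is smooth for $W>0$. Differentiation shows that $i\psi_T=-\psi_{UW}$. For $E,W>0$, the factor $e^{iEW/k}$ is bounded and analytic in $\Im k<0$. By the Paley-Wiener theorem, $\psi$ therefore vanishes for $U\le U_*:=\min{\rm supp}\,r$.

We apply Plancherel's theorem in $U$. The $W$-integral of $|u(T-W/k)|^2$ is $|k|\int_{-\infty}^T|u|^2$ for $k>0$, and $|k|\int_T^\infty|u|^2$ for $k<0$. Since $|\hat r|$ is even,
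$$\|\psi_T\|^2=\frac1{2\pi}\int_0^\infty k|\hat r(k)|^2dk\int_{-\infty}^\infty|u|^2dT.\eqno(5.9)$$
So $u\mapsto\psi_0$ is a multiple of an isometry, and it carries $i\,d/dT$ into $H$. Hence $H$ is symmetric on the sum of its range and $C_c^\infty(Q)$. This sum is invariant under complex conjugation, which corresponds to $u(T)\mapsto\bar u(-T)$. Von Neumann's theorem gives an extension $\hat H$. Then (5.8) is the evolution under $\hat H$, with energy distribution proportional to $|\hat u|^2$.

The same calculation bounds $\|\psi_U\|$ and, because $\hat r(0)=0$, also $\|\psi_W\|$. By Lemma 1, almost every trajectory with a finite end time converges to a point of $\partial Q$ with $U\ge U_*$, that is, to a point of $\Sigma$. Such a trajectory crosses every sufficiently thin layer $0<W<\delta$. By Fatou's lemma, the measure of the trajectories that begin or end in a bounded open interval $J$ is at most
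$$\liminf_{\delta\to0}\frac1\delta\int_0^\delta dW\int_JdT\int dU\,|j^W|.\eqno(5.10)$$
As $W\to0$, dominated convergence gives $\psi\to u(T)r(U)$ and $\psi_U\to u(T)r_U(U)$ in $L^2(J\times\mathbb R)$. Since $r$ is real, $j^W\to0$ in $L^1$, and (5.10) vanishes. Thus almost every trajectory exists for all $T$.

Finally, ${\rm Prob}(W<1)$ is proportional to $\int dk\,|\hat r|^2\int_0^1|u(T-W/k)|^2dW$, which tends to zero as $T\to\pm\infty$. So almost every trajectory spends an infinite time $T$ in the region $W\ge1$, in each time direction. In that region $V^\epsilon\ge U_*/c^2$. By (2.2), the proper time is infinite in both directions. $\Box$

\medskip
For the sphere, $k_d=0$ and $k_D=1$, both extremes already occur at zero energy. Consider
$$\psi_\vartheta=\exp\big[-De^{Y/b}\cosh(X/b+i\vartheta)\big],\qquad |\vartheta|<\pi/2.\eqno(5.11)$$
These are the known wormhole solutions [20] with an imaginary shift of $X$, and they satisfy $H\psi_\vartheta=0$. In null coordinates,
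$$\psi_\vartheta=\exp\big(-A_1e^{i\vartheta}U^{\lambda+1}-A_2e^{-i\vartheta}W^{\sigma+1}\big),\qquad A_1,A_2>0,$$
so they are normalizable for every $1\le\gamma<2$. By von Neumann's theorem, some extension has all of them in its kernel. The guidance equations are
$$\frac{dU}{dT}=A_2(\sigma+1)W^\sigma\sin\vartheta,\qquad \frac{dW}{dT}=-A_1(\lambda+1)U^\lambda\sin\vartheta,$$
and they conserve $A_1U^{\lambda+1}+A_2W^{\sigma+1}$. For $\vartheta=0$ every trajectory is static. For $\vartheta>0$, $U$ increases and stays bounded, while $W$ decreases at a rate bounded away from zero. Every trajectory then ends at the crack of doom.

\section{Conclusion}

We have examined whether quantization with a fluid clock protects the extra dimensions from collapse along Bohmian trajectories. For the stiff fluid and a spherical internal space, every regular positive-energy packet has finite proper lifetime with probability one. The probability that the sphere is the collapsing factor is given by Theorem 1, and by (4.9) for the packet of [3].

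For $0\le p<\rho$ the crack of doom is a null boundary of minisuperspace. A unitary evolution conserves the total probability, but it cannot make the flux through this boundary vanish locally for a dense linear space of smooth states of finite current. Unitarity therefore does not remove the singularity from the trajectories, whatever it implies for expectation values. Avoidance is possible for special states, and Theorem 3 gives an exact family of them.

Some questions remain. For $\gamma<2$, Theorem 2 gives a positive probability but no uniform lower bound, and it says nothing about states with infinite current near $\Sigma$. We have not treated $\gamma<1$. We also do not know whether a spherical internal space admits non-stationary, positive-energy packets with $\gamma<2$ whose trajectories are almost surely regular.

\newpage
\begin{enumerate}
\item A. Chodos and S. Detweiler, Phys. Rev. D21 (1980) 2167.
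\item D. Sahdev, Phys. Lett. B137 (1984) 155.
\item W.-H. Huang and I-C. Wang, ``Quantum Perfect-Fluid Kaluza-Klein Cosmology'' [gr-qc/0309042].
\item B. F. Schutz, Phys. Rev. D2 (1970) 2762; Phys. Rev. D4 (1971) 3559.
\item V. G. Lapchinskii and V. A. Rubakov, Theor. Math. Phys. 33 (1977) 1076.
\item F. G. Alvarenga, A. B. Batista, J. C. Fabris and S. V. B. Gon\c calves, Gen. Rel. Grav. 35 (2003) 1659 [gr-qc/0304078].
\item S. Pal and N. Banerjee, ``Restoring unitarity in anisotropic quantum cosmological models'' [arXiv:1411.1167]; ``Anisotropic models are unitary: A rejuvenation of standard quantum cosmology'' [arXiv:1601.00460].
\item F. A. P. Alves-J\'unior et al., ``Quantum cosmology in an anisotropic n-dimensional universe'' [arXiv:1611.03812]; S. Pandey, ``Anisotropic n-dimensional quantum cosmological model with fluid'' [arXiv:1903.05000].
\item B. Vakili, ``Bianchi type I, Schutz perfect fluid and evolutionary quantum cosmology'' [arXiv:1908.09769].
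\item F. A. P. Alves-J\'unior, A. S. Lemos and F. A. Brito, ``Extra-Dimensional de Broglie-Bohm Quantum Cosmology'' [arXiv:2502.13402].
\item M. J. Gotay and J. Demaret, Phys. Rev. D28 (1983) 2402.
\item S. Gielen and S. Ried, ``Quantum Schwarzschild-(A)dS Black Holes: Unitarity and Singularity Resolution'', JHEP 06 (2025) 074 [arXiv:2502.10104].
\item Vishal and M. K. Nandy, ``Bohmian singularity resolution and quantum relaxation in Bianchi type-I quantum cosmology'' [arXiv:2603.27229].
\item F. T. Falciano, N. Pinto-Neto and W. Struyve, ``Wheeler-DeWitt quantization and singularities'' [arXiv:1501.04181].
\item K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi and N. Zangh\`\i, ``On the Global Existence of Bohmian Mechanics'' [quant-ph/9503013].
\item S. Teufel and R. Tumulka, ``Simple Proof for Global Existence of Bohmian Trajectories'' [math-ph/0406030].
\item S. R\"omer, D. D\"urr and T. Moser, ``Asymptotic Behavior of Bohmian Trajectories in Scattering Situations'' [math-ph/0505074].
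\item J. Ginibre and G. Velo, J. Funct. Anal. 32 (1979) 33.
\item M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\item L. M. Campbell and L. J. Garay, Phys. Lett. B254 (1991) 49; V. D. Ivashchuk and V. N. Melnikov, ``Multidimensional Cosmology with $m$-Component Perfect Fluid'' [gr-qc/9403064].
\end{enumerate}
\end{document}
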